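# The time scale of mixing by cutting, shuffling and weak stretching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutting and shuffling combined with stretching separates neighbouring particles exponentially, and the Lyapunov exponent $\mu$ is often read as the rate of mixing. We find the time that such a process needs to stir its domain, for the cut-shear-shear map of Smith, Rudman, Lester and Metcalfe at weak stretching. Up to one logarithmic factor this time is $\mu^{-5}$, not $\mu^{-1}$. Let $K\approx\mu^2$ be the product of the two shears. We prove that the mean square displacement after $n$ periods is at least $cK^{5/2}n$ for all $n\ge K^{-2}$, and at most $CK^{5/2}n\log^2 n$ for $K^{-2}\le n\le\exp(cK^{-1/2})$. The map is equivalent to the sawtooth map. The bounds therefore establish, in this range of times and up to logarithms, the $K^{5/2}$ diffusion law that Dana, Murray and Percival obtained from numerics and a Markov model. No statistical assumption is made.

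> A slip line lets material jump between streamlines, and a little stretching makes the jumps chaotic. Dye is then quickly drawn into fine filaments, but it may still take a very long time to leave its neighbourhood. We show that to cross the domain it must pass about $\mu^{-2}$ partial barriers, each admitting an area of order $\mu^3$ per period, and that these barriers combine like resistors in series. Time-reversal symmetry shows that material cannot cross them much faster than this picture predicts. A chain of uncut stable and unstable segments shows that none of them is a worse bottleneck.

## I. INTRODUCTION

Granular flows, shear-banding materials and valved flows rearrange material by cutting and shuffling (CS) as well as by stretching. CS alone has zero Lyapunov exponent [1]. Smith *et al.* [2] showed that CS combined with stretching mixes without folding. In their cut-shear-shear (CSS) map, particles separate exponentially inside leaky "pseudo-elliptic islands", and they quantified the mixing by the Lyapunov exponent. Later studies examined how cuts alter mixing rates [3,4], and how CS without stretching interacts with molecular diffusion [5].

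A Lyapunov exponent describes local deformation. Transport across a domain is controlled by partial barriers, as MacKay, Meiss and Percival emphasized [6]. For the CSS map these barriers are known, because a rescaling turns it into the sawtooth map with parameter $K$. Its cantori [7], symbolic code [8], resonances and fluxes [9] are explicit. The flux through a cantorus is of order $K^{3/2}$, so crossing the domain takes at least of order $K^{-3/2}$ periods.

From a Markov model and simulations, Dana, Murray and Percival [10] found a diffusion coefficient $D\propto K^{5/2}$ at small $K$. This law is widely used, for example in studies of the stadium billiard [11], but we know of no proof. Ergodicity and statistical properties have been proved at fixed $K$ [12], and there is a general theory of exponential decay of correlations for piecewise hyperbolic maps [13]. Neither gives the dependence on small $K$. The rigorous diffusion estimates of Bellissard and Vaienti [14] address large $K$.

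Here we prove upper and lower bounds with the exponent $5/2$ for the deterministic map. Several tools are borrowed. Section III gives quantitative forms of the structures in [6–9] and of a separatrix map [15]. Growth estimates for unstable segments, and chains of stable and unstable segments, come from the theory of hyperbolic maps with singularities [16]. The two main arguments are modelled on the series law and Thomson's principle for electrical networks [17]. Everything we use about the map is proved below.

## II. THE CSS MAP AT WEAK STRETCHING

### A. Reduction to the sawtooth map

The CSS map is
$$x'=x+\gamma_1y+a\,\mathrm{sgn}(y),\qquad y'=y+\gamma_2x',$$
with periodic boundaries at $y=\pm2|a/\gamma_1|$. Pseudo-elliptic islands occur for $a/\gamma_1<0$ and $K=\gamma_1\gamma_2>0$. In the variables $\theta=y/(2|a/\gamma_1|)$ and $p=\gamma_2x/(2|a/\gamma_1|)$ it becomes
$$T:\quad p_{n+1}=p_n+K\left(\theta_n-\lfloor\theta_n\rfloor-\tfrac12\right),\qquad \theta_{n+1}=\theta_n+p_{n+1}.\tag{1}$$
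The map preserves area on the cylinder $\theta \bmod 1$ and commutes with $p\mapsto p+1$. We ignore the null set of orbits that land exactly on the cut. The Lyapunov exponent $\mu$ is given by $K=4\sinh^2(\mu/2)$, and we put
$$\lambda=e^\mu,\qquad g=\tanh(\mu/2)=K/(2\sinh\mu).$$
Thus $\mu\approx2g\approx\sqrt K$ for small $K$.

Probabilities $\mathbb P$, averages $\langle\cdot\rangle$ and norms $\|\cdot\|_2$ refer to area on the unit torus, and $\langle f,f'\rangle$ is the integral of a product. The distance from $\theta$ to the nearest integer is $\|\theta\|$. The letters $c,C$ denote positive constants independent of $K$, which may change between occurrences.

### B. The transport law

Let $\Delta_n=\max_{0\le k\le n}|p_k-p_0|$.

**Theorem.** *The following hold for all sufficiently small $K>0$.*

*(a) For $K^{-2}\le n\le\exp(cK^{-1/2})$ and all $L>0$,*
$$\mathbb P(\Delta_n\ge L)\le CK^{5/2}\,n\log n\,/L^2 .$$

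*(b) For all $n\ge K^{-2}$,*
$$\langle(p_n-p_0)^2\rangle\ge cK^{5/2}n .$$

*(c) For all $n\ge CK^{-5/2}$, $\ \mathbb P(\Delta_n\ge1/200)\ge c$.*

Since $\Delta_n\le Kn$, integrating (a) over $L$ gives, in its range of times,
$$cK^{5/2}n\le\langle(p_n-p_0)^2\rangle\le\langle\Delta_n^2\rangle\le CK^{5/2}n\log^2n.\tag{2}$$
By (a) and (c), the time needed to move a fixed fraction of the material a fixed distance lies between $c\mu^{-5}/\log(1/\mu)$ and $C\mu^{-5}$.

Part (a) also gives $\langle\cos2\pi(p_n-p_0)\rangle\ge\frac12$ for $n\le c\mu^{-5}/\log(1/\mu)$. Hence any bound $Me^{-\gamma n}$ on the autocorrelation of the dye pattern $e^{2\pi ip}$ must have
$$\gamma\le C\mu^5\log(1/\mu)\log(2M).$$

## III. A SKELETON OF PARTIAL BARRIERS

### A. Ordered orbits

We view an orbit as a curve $(n,\theta_n)$ passing among the points of $\mathbb Z^2$, with slope $p_n=\theta_n-\theta_{n-1}$. Lattice translations and the reflections $n\mapsto-n$ and $\theta\mapsto-\theta$ take orbits to orbits.

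The *itinerary* $m_n=\lfloor\theta_n\rfloor$ determines the orbit [8]. Solving the linear recursion in (1) gives $\theta_n=u_n+s_n$, where
$$u_n=g\sum_{k\ge n}\lambda^{n-k}(m_k+\tfrac12),\qquad s_n=g\sum_{k<n}\lambda^{k-n}(m_k+\tfrac12).\tag{3}$$
Moreover $p_n=(1-\lambda^{-1})u_n-(\lambda-1)s_n$, and the area element is $2\sinh\mu\,du\,ds$. While two orbits share an itinerary, their difference in $u$ grows by the factor $\lambda$ per step and their difference in $s$ shrinks by the same factor.

We say that an orbit *grazes* at time $n$ if $\|\theta_n\|\le g$. The *height* of the graze is $p_n$. A *window* is a time interval of length $1/\mu$.

The staircase
$$P(\omega)=K\sum_{k\ge1}\lambda^{-k}\left(\lfloor k\omega\rfloor+\tfrac12\right)$$
is strictly increasing, with $|P(\omega)-\omega|\le\mu$ and $P(\omega+1)=P(\omega)+1$. At each reduced fraction $r/q$ it jumps by $K/(\lambda^q-1)$, and elsewhere it is continuous. Let $\mathcal H$ be the closure of its range. The gaps of $\mathcal H$ are these jumps.

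For irrational $\omega$, the itineraries $\lfloor\omega n+\phi\rfloor$ and $\lceil\omega n+\phi\rceil-1$ are called *ordered*, with slope $\omega$ and height $P(\omega)$. Their pointwise limits are also called ordered, with the limiting height. For $h\in\mathcal H$, let $X^h$ be given by (3) with the limit of the itineraries $\lfloor\omega n\rfloor$ as $P(\omega)\to h$. The next three lemmas are proved in Appendix A.

**Lemma 1.** *An ordered itinerary of height $h$ belongs to a true orbit $X$, and*

*(i) $\|X_n\|\ge g/2$ for all $n$;*

*(ii) for $R\ge1$, each window contains at most $CR$ times with $\|X_n\|\le Rg$;*

*(iii) $|X_n-X_{n-1}-h|\le C\mu\|X_n\|$.*

**Lemma 2.** *Fix $R\ge1$ and let $K$ be small. If the coordinates $u,s$ of an orbit are within $Rg$ of those of an ordered orbit, they stay within $CRg$ for the next $1/\mu$ steps. Any orbit has at most $CR$ grazes per window whose heights are within $RK$ of $\mathcal H$.*

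**Lemma 3.** *There is a constant $C_1$ with the following property. Let $h\in\mathcal H$, and suppose that at two times $p$ lies on opposite sides of $h$, equality allowed. Suppose that at each of these times the orbit either grazes or has $|p-h|\ge C_1\mu$. Then at one of these times, or between them, it grazes at a height within $C_1K$ of $h$.*

### B. Resonance layers

Fix a reduced fraction $r/q$. Let $P^-<P^+$ be the ends of its gap and $\bar P$ their mean. Put
$$\tau=\mu q,\qquad \ell=g/(2\sinh(\tau/2)).$$
The lattice splits into *rows* $\{(n,l):ql-rn=j\}$, each with one point every $q$ steps. The ordered orbit $\Theta^j$ with itinerary $m^j_n=\lfloor(rn+j)/q\rfloor$ runs between rows $j$ and $j+1$.

Let $\bar n\pm q/2$ be consecutive times of row $j+1$. Summing a geometric series in (3) gives
$$\Theta^{j+1}_n-\Theta^j_n=\ell(\lambda^{n-\bar n}+\lambda^{\bar n-n}),\qquad|n-\bar n|\le q/2.\tag{4}$$
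Reflection in a point of that row exchanges the two orbits. The point is therefore at distance $\ell\cosh(\tau/2)$ from each.

A *flight* is a maximal stretch with $m_n=m^j_n$ during which $\theta$ comes within $\ell/2$ of $\Theta^j$. On a flight,
$$\theta_n=\Theta^j_n+\ell(\alpha\lambda^{n-\bar n}+\beta\lambda^{\bar n-n}),$$
and the *energy* $E=-\alpha\beta$ does not depend on the choice of $\bar n$.

An *upward crossing* occurs when the orbit passes below the row point at time $\bar n-q/2$ and above the one at $\bar n+q/2$. With $\zeta=\alpha+\beta-1$ and $w=\alpha-\beta$, this means
$$|\zeta|<w\tanh(\tau/2).\tag{5}$$
By (4), the next flight has coefficients $(\alpha-1,\beta-1)$ and energy $E+\zeta$. Downward crossings are symmetric. Appendix B proves the following.

**Lemma 4.** *Let $\tau\le\tau_0$, a small constant, and consider flights with $0<|E|\le1/100$.*

*(i) Each flight begins and ends with a crossing. The midpoints of these crossings are $k$ steps apart, with $\lambda^k\ge1/(2|E|)$. Each crossing includes a graze and changes $E$ by at most $\tau$. During the flight $|p-r/q|\le C\mu$.*

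*(ii) Grazes on the flight have heights*
$$\bar P\pm\frac{K}{2\tau}\sqrt{1+4E}+O(K),$$
*with the plus sign for upward motion across the rows. Conversely, a graze at such a height with $|E|\le1/200$ lies on a flight of energy $E+O(\tau)$. Also $P^\pm=\bar P\pm K/(2\tau)+O(K)$.*

*(iii) Every point of $[P^+,P^++K/(4\tau)]$ is within $K$ of $\mathcal H$. For distinct fractions with $\tau\le\tau_0$ these intervals are disjoint.*

## IV. HOW THE BARRIERS LIMIT TRANSPORT

We prove part (a) by showing that the reciprocal of the transmitted flux increases by at least $cK^{-3/2}$ at each of many barriers.

### A. First arrivals

Fix $p_*$. An *excursion* is a maximal stretch of an orbit with $p>p_*$ that has a first time. Let $J(h)$ be the area of the set of first states of excursions that graze at a height $\ge h$. This function is finite and nonincreasing. By area preservation, selecting one state from each excursion in a family gives a set with the same area as their first states.

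Take $r/q\ge p_*+K^{1/4}/4$ with $\tau\le\tau_0$. Represent an upward crossing by its state at time $\bar n+q/2$. On the cylinder all rows are equivalent, so these states form the single region (5). Its area element is $\kappa\,d\alpha\,d\beta$, where
$$\kappa=2\ell^2\sinh\mu,\qquad \kappa\tau^2\asymp K^{3/2}.$$

Call $v=-\beta$ the *level* of the crossing. We use levels in $[v_0,4v_0]$, where $v_0$ is a small constant fixed in Appendix C, and we take $\tau_0$ small relative to $v_0$. Since $E=v(1+v+\zeta)$, the next crossing has level
$$v'=v+\zeta+O(v_0\tau),\qquad\text{so}\quad|v'-v|<\tau.\tag{6}$$
By Lemma 4(ii), grazes on the two adjacent flights have heights $P^++vK/\tau+O(K)$.

Fix $v^*\in[2v_0,3v_0]$ and put $h^*=P^++v^*K/\tau$. Call a crossing *high* if its level is in $[v^*,4v_0]$. For a large constant $C_2$ we have:

$(\star)$ *An excursion that grazes at a height $\ge h^*+C_2K$ has made a high crossing earlier.*

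Indeed, by Lemmas 3 and 4(iii) it grazed earlier within $(C_1+1)K$ of $h^*+C_2K/2$. By Lemma 4(ii), that graze lies on a flight bounded by crossings of level $v^*+C_2\tau/2+O(\tau)$. All grazes on that flight and the next are below $h^*+C_2K$.

Let $A$ be the set of crossings that are the first high crossing of an excursion. Applying $(\star)$ to the graze in the preceding crossing shows that $v\le v^*+C\tau$ on $A$. The preceding crossing is not high, so (6) improves this to $v<v^*+\tau$. With $J_\pm=J(h^*\pm(C_2+1)K)$, we obtain
$$J_+\le|A|\le CK^{3/2}.\tag{7}$$

A *segment* is the intersection of the region (5) with a line of constant $\beta$. It lies along the unstable direction. Let $F_0$ be the measure of the set of $\beta$ whose whole segment lies in $A$, apart from finitely many points. Appendix C shows that whole segments carry a fixed share of $A$, even when $A$ is very small.

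**Lemma 5.** $|A|\le C\kappa\tau F_0+Ce^{-c/\tau}$.

### B. Reflection by time reversal

Reflect an orbit in the midpoint of the two row points of a crossing. This reverses the sequence of slopes, so it takes excursions to excursions. It changes graze heights by at most $K/2$. On crossings it acts as
$$\mathsf R(\alpha,\beta)=(1-\beta,1-\alpha).$$

Suppose that a crossing $z$ lies in $A\cap\mathsf RA$. By $(\star)$, a graze of its excursion at a height $\ge h^*+(C_2+1)K$ would come after $z$. By $(\star)$ for the reflected orbit, it would come before $z$. So there is no such graze. The crossing itself includes a graze above $h^*-C_2K$, and each excursion has at most one crossing in $A$. Therefore
$$|A\cap\mathsf RA|\le J_--J_+.$$

Now let $\beta_1,\beta_2$ label whole segments of $A$, with $|\beta_1-\beta_2|\le\tau/4$. The point $(1-\beta_2,\beta_1)$ satisfies (5) and lies on the first segment. Its reflection lies on the second. All such labels lie in an interval of length $\tau$. Dividing that interval into four parts and applying the Cauchy–Schwarz inequality gives
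$$|A\cap\mathsf RA|\ge\kappa F_0^2/4.$$

If $J_+\ge Ce^{-c/\tau}$, Lemma 5 and (7) now yield $J_--J_+\ge cK^{-3/2}J_+^2$. It follows that
$$\frac1{J_+}-\frac1{J_-}\ge cK^{-3/2}.\tag{8}$$
This is immediate when $J_-\le2J_+$. Otherwise the left side is at least $1/(2J_+)$, and (7) applies.

### C. Barriers in series

Let $n$ be as in (a). We may assume $K^{5/2}n\log n\le L^2\le n^2$, so that $L\ge K^{1/4}$. Choose $\tau_1=1/(C\log n)$ so that the threshold $Ce^{-c/\tau_1}$ is at most $n^{-4}$. The upper limit on $n$ ensures that $q_0=\tau_1/\mu\ge1$.

By Möbius inversion, an interval of length $L'$ contains
$$L'\sum_{q\le q_0}\varphi_{\rm Euler}(q)+O(q_0\log2q_0)$$
reduced fractions with $q\le q_0$. Here $Lq_0\ge cK^{3/4}(n/\log n)^{1/2}$, which is much larger than $\log 2q_0$. Hence $[p_*+L/4,p_*+L/2]$ contains at least $cLq_0^2$ such fractions.

Each fraction supplies at least $c/\tau_1$ values of $h^*$ for which the intervals $h^*\pm(C_2+1)K$ are disjoint. Lemma 4(iii) keeps the intervals of different fractions disjoint. Either $J(p_*+L)\le n^{-4}$, or we can add (8) over these $cL\tau_1/K$ intervals. In both cases, uniformly in $p_*$,
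$$J(p_*+L)\le CK^{5/2}\log n/L.\tag{9}$$

Suppose that $p_k-p_0\ge3L$ for some $k\le n$. For each $p_*\in(p_0,p_0+L)$, an excursion begins by time $n$ and reaches $p_*+2L$. By Lemma 3 it grazes above $p_*+L$. For fixed $p_*$, the initial states with this property have area at most $nJ(p_*+L)$. Integrating over $p_*\in[0,1]$ and using periodicity gives
$$L\,\mathbb P\Big(\max_{k\le n}(p_k-p_0)\ge3L\Big)\le n\sup_{p_*}J(p_*+L).$$
Downward displacements are symmetric, so (9) proves (a). ∎

## V. HOW MATERIAL PASSES THE BARRIERS

### A. A chain of patches

We join a sequence of patches of dye by moves along uncut stable and unstable segments. A stable move is forgotten in the future, and an unstable move is forgotten in the past.

Write $(\alpha,\beta)_h$ for the state at time $0$ whose coordinates $u,s$ exceed those of $X^h$ by $\alpha,\beta$. The following lemmas are proved in Appendices D and E.

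**Lemma 6.** *There is a constant $\delta\in(0,1/40)$ with the following property. With $b=\delta g$, every $h\in\mathcal H$ has probability densities $f_h,\bar f_h\le1/b$ on $[-b,b]$, periodic in $h$, such that:*

*(i) If $f_h(\alpha)>0$, the states $(\alpha,\beta)_h$ with $|\beta|\le3b$ share $(m_n)_{n\ge0}$. If $\bar f_h(\beta)>0$, the states with $|\alpha|\le3b$ share $(m_n)_{n\le0}$.*

*(ii) For $0<\eta\le1$, $f_h$ is within $C\eta$ in $L^1$ of a function supported in $[-b,b]$, with values in $[0,1/b]$ and Lipschitz constant at most $C\eta^{-4}b^{-2}$.*

**Lemma 7.** *There are $h_0<\dots<h_I=h_0+1$ in $\mathcal H$, with $h_{i+2}-h_i>2\delta K$, that include both ends of every gap in $[h_0,h_I]$ longer than $2\delta K$. There are also integers $N_i\ge0$ and numbers $\sigma_i\in[0,2b]$ such that, with $\Lambda_i=\lambda^{N_i}$,*
$$T^{N_i}(\sigma_i+\alpha/\Lambda_i,\ \beta)_{h_i}=(\alpha,\ \sigma_i+\beta/\Lambda_i)_{h_{i+1}}\qquad(|\alpha|,|\beta|\le b),\tag{10}$$
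*and $\sum_i\Lambda_i^{3/2}\le C/K$.*

In particular $I\le C/K$ and $N_i\le CK^{-1/2}\log(1/K)$. Define two probability densities on the cylinder:

- $\rho_i$ is the density of $(\alpha,\beta)_{h_i}$, with $\alpha,\beta$ drawn independently from $f_{h_i}$ and $\bar f_{h_i}$.
- $\rho_i'$ is the density of $(\sigma_i+\alpha/\Lambda_i,\beta)_{h_i}$, with $\alpha,\beta$ drawn independently from $f_{h_{i+1}}$ and $\bar f_{h_i}$.

They are bounded by $CK^{-3/2}$ and $C\Lambda_iK^{-3/2}$ respectively. Their supports overlap a bounded number of times as $i$ varies.

The densities $\rho_i$ and $\rho'_i$ differ by moves along uncut unstable segments. By (10), the image of $\rho'_i$ after $N_i$ steps differs from $\rho_{i+1}$ by moves along uncut stable segments. So for Lipschitz $\varphi$,
$$\langle\rho_i',\varphi(p_j)\rangle=\langle\rho_{i+1},\varphi(p_{j-N_i})\rangle+O(K\lambda^{N_i-j}\operatorname{Lip}\varphi)\qquad(j\ge N_i),\tag{11}$$
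$$\langle\rho_i'-\rho_i,p_{-j}\rangle=O(K\lambda^{-j})\qquad(j\ge0).\tag{12}$$
Let $\psi_i=\rho'_i-\rho_i$, projected to the torus.

**Lemma 8.** *If $\psi$ is the sum of any subset of $\psi_0,\dots,\psi_{I-1}$, then*
$$\sum_{k\ge0}|\langle\psi,\psi\circ T^k\rangle|\le CK^{-5/2}.$$

Consequently a sum of $\psi\circ T^j$ over at most $n$ consecutive $j$ has $L^2$ norm at most $C(K^{-5/2}n)^{1/2}$.

### B. Dispersion

Let $\psi=\sum_i\psi_i$, $n\ge K^{-2}$, $n_1=\lceil n/4\rceil$ and $n_2=\lfloor3n/4\rfloor$. The density $\rho_I$ is $\rho_0$ shifted by $1$ in $p$. For $n_1<j\le n_2$, equations (11) and (12) therefore telescope to
$$\langle\psi,p_j-p_{j-n}\rangle=1-\sum_i\langle\rho_{i+1},p_j-p_{j-N_i}\rangle+O(\lambda^{-n/8}).\tag{13}$$

Sum over $j$. The middle term contributes
$$\sum_i\sum_{0\le l<N_i}\langle\rho_{i+1},p_{n_2-l}-p_{n_1-l}\rangle,$$
which in absolute value is at most
$$\max_iN_i\ \Big\|\sum_i\rho_{i+1}\Big\|_2\ \|p_{n_2}-p_{n_1}\|_2.$$
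The second factor is at most $CK^{-5/4}$. Applying the upper bound in (2), which follows from (a), to blocks of $\lceil K^{-2}\rceil$ steps bounds the third by $CnK^{9/4}\log(1/K)$. The product is $O(nK^{1/2}\log^2(1/K))$, a small fraction of $n$.

By invariance of area and Lemma 8,
$$\frac n4\le\Big\langle\sum_{j=n_1+1}^{n_2}\psi\circ T^{n-j},\ p_n-p_0\Big\rangle\le C(K^{-5/2}n)^{1/2}\,\|p_n-p_0\|_2 .$$
This proves (b). ∎

### C. Stirring

Let $\varphi(p)=\cos2\pi(p-h)$ for any $h$, and put $\bar\varphi_i=n^{-1}\sum_{j=1}^n\langle\rho_i,\varphi(p_j)\rangle$. Sum (11) over $j$ and over $i_1\le i<i_2$, and apply Lemma 8. This gives
$$|\bar\varphi_{i_2}-\bar\varphi_{i_1}|\le C(K^{5/2}n)^{-1/2}+\frac Cn\sum_i(N_i+1)<0.4$$
for $n\ge CK^{-5/2}$.

Call $i$ *still* if at least $9/10$ of the mass of $\rho_i$ has $\Delta_n<1/100$. Then $|\bar\varphi_i-\varphi(h_i)|<0.3$. Taking $h=h_{i_1}$ shows that two still indices cannot have $\cos2\pi(h_{i_2}-h_{i_1})\le0$. So some arc of length $1/2$ contains no still $h_i$.

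That arc contains at least $c/K$ of the $h_i$, because every fraction with $q\le1/\mu$ has a gap longer than $2\delta K$. Each corresponding patch contains an area at least $cK^{3/2}$ on which $\Delta_n\ge1/100$. Together they contain such a set of area at least $cK^{1/2}$.

This set consists of grazes with heights within $K$ of $\mathcal H$. By Lemma 2, its preimages under $T^k$, $0\le k\le1/\mu$, overlap a bounded number of times. Their union thus has area at least $c$. On this union $\Delta_{n+\lceil1/\mu\rceil}\ge1/200$, which proves (c). ∎

## VI. CONCLUSIONS

At weak stretching, the CSS map deforms material on the time scale $\mu^{-1}$ but stirs it on the time scale $\mu^{-5}$, up to a logarithm. The exponent $5$ combines a flux of order $\mu^3$ with about $\mu^{-2}$ barriers in series. Both bounds hold for every sufficiently small $K$.

Three limitations remain. First, the lower bound gives $D\ge cK^{5/2}$ for the infinite-time diffusion coefficient, but the upper bound carries logarithms and stops at $n=\exp(cK^{-1/2})$. It therefore does not bound $D$ from above. Second, part (c) concerns transport, and does not give a lower bound on the decay rate of all correlations. Third, the constants have not been optimized, and we make no claim at a particular value such as $K=0.04$, used in [2]. Extending the bounds to the non-linear and smoothed CSS maps is a natural next step.

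## APPENDIX A: ORDERED ORBITS AND BARRIERS

*Proof of Lemma 1.* The statements pass to limits, so take $m_n=\lfloor\omega n+\phi\rfloor$. Define $X$ by (3). Then
$$X_n-m_n=\frac g2+g\sum_{j\ge1}\lambda^{-j}(m_{n+j}+m_{n-j}+1-2m_n).$$
Let $\phi_n$ be the fractional part of $\omega n+\phi$. The bracket is the integer $1+2\phi_n-\phi_{n+j}-\phi_{n-j}$, which exceeds $-1$. So $X_n-m_n\ge g/2$, and by symmetry $m_n+1-X_n\ge g/2$. Thus $X$ is an orbit and (i) holds.

If $\phi_{n\pm j}\le\phi_n$, then $\phi_{n\mp j}\le2\phi_n-\phi_{n\pm j}$, and the bracket is at least $1$. Given $k$ times in a window with $X_n-m_n\le Rg$, choose the one with the largest $\phi_n$. The formula gives $Rg\ge g(k-1)/(2e)$. The other side of the integers is symmetric, proving (ii).

Translate a lattice point to the origin and put
$$\hat u=u-\frac{P(\omega)}{2\sinh\mu},\qquad\hat s=s+\frac{P(\omega)}{2\sinh\mu}.\tag{A1}$$
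Then
$$\theta=\hat u+\hat s,\qquad p-P(\omega)=(1-\lambda^{-1})\hat u-(\lambda-1)\hat s.\tag{A2}$$
The two ordered orbits $X^\pm$ of slope $\omega$ with $\phi=0$ have $(\hat u,\hat s)=(\pm g/2,0)$, with $m_0=0$ and $m_0=-1$ respectively. The sums (3) increase with the itinerary. So every ordered orbit of slope $\omega$ satisfies
$$\hat u\ge g/2,\ \hat s\ge0\quad\text{if }m_0\ge0,\qquad\quad\hat u\le-g/2,\ \hat s\le0\quad\text{if }m_0<0.\tag{A3}$$
Using the nearest lattice point, (A2) and (A3) give (iii). ∎

*Proof of Lemma 2.* Let $\alpha,\beta$ be the initial differences in $u,s$, and let $\nu_j$ be the difference of the itineraries. After $k$ steps the differences are
$$\lambda^k\alpha-g\sum_{j<k}\lambda^{k-j}\nu_j,\qquad\lambda^{-k}\beta+g\sum_{j<k}\lambda^{j-k}\nu_j.$$
Their sum is the separation
$$\xi_k=\lambda^k\alpha+\lambda^{-k}\beta-2g\sum_{j<k}\nu_j\sinh\mu(k-j).$$
While $|\xi_j|\le10Rg$, we have $|\nu_j|\le1$, and Lemma 1(ii) allows at most $CR$ nonzero $\nu_j$ per window. For $k\le\epsilon/\mu$, with $\epsilon$ a small absolute constant, the last term is then at most $Rg$. Induction gives $|\xi_k|\le10Rg$ on this interval, and both coordinate differences are at most $CRg$. A bounded number of repetitions covers a window.

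By (A2), a graze at a height within $RK$ of $h\in\mathcal H$ has coordinates within $CRg$ of a translate of $X^h$. The first statement and Lemma 1(ii) then bound the number of grazes in the following window. ∎

*Proof of Lemma 3.* By approximation, take $h=P(\omega)$ with $\omega$ irrational. Call a state *above* if, for some ordered orbit $X$ of slope $\omega$, it has $u\ge u^X$ and $s\le s^X$.

Use the nearest lattice point as origin and put $D=C\mu\max(\|\theta\|,g)$. If $p-h\ge D$, then (A2) gives $\hat u\ge g/2$ and $\hat s\le0$, so the state is above. If the state is above, then (A3) gives $\hat u\ge g/2$ or $\hat s\le0$, so $p-h>-D$.

Suppose the state at time $n$ is above, with comparison orbit $X$. There are three cases.

1. If $m_n=m_n^X$, the next state is above.
2. If $m_n<m_n^X$, take the origin at $(n,m_n+1)$. Then $\hat u\ge g/2$ and $\theta<0$, so $\hat s<0$. We may replace $X$ by $X^-$, and case 1 applies.
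3. If $m_n>m_n^X$, take the origin at $(n,m_n)$. Then $\hat s\le0\le\theta$. If $\hat u\ge g/2$, replace $X$ by $X^+$ and use case 1. Otherwise $0\le-\hat s\le\hat u<g/2$, which is a graze at height $h+O(K)$.

Thus an orbit can cease to be above only at such a graze. This proves the lemma for downward passages, and $\theta\mapsto-\theta$ gives upward passages. ∎

## APPENDIX B: RESONANCE LAYERS

*Proof of Lemma 4.* By (4), lattice points outside rows $j$ and $j+1$ are at least $3\ell$ from $\Theta^j$. On a flight put $\xi=(\theta-\Theta^j)/\ell$. As a function of the real variable $\mu n$, it satisfies $\dot\xi^2=\xi^2+4E$.

So $|\xi|$ grows in both time directions, and near $|\xi|=1$ it changes by about $\tau$ every $q$ steps. The flight ends in both directions at a crossing of row $j$ or $j+1$, with $|\xi|\le1+2\tau$.

At an upward crossing $w^2=(1+\zeta)^2+4E$. By (5), $w=\sqrt{1+4E}+O(\tau)$ and $|\zeta|\le0.6\tau$. The distances from the orbit to the two row points add up to $2\ell w\sinh(\tau/2)=gw<2g$, so one of them is a graze.

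At the start of a flight $|\beta|$ is within $0.1$ of $1$, and at its end the same holds for $|\alpha|$. The product of these two coefficients is $\lambda^k|E|$, which gives the duration bound. The bound on $p$ follows from Lemma 1(iii) and $\ell\le1$. This proves (i).

At time $0$, the orbit $\Theta^0$ has
$$u=\frac{P^+}{2\sinh\mu}+\frac g2,\qquad s=-\frac{P^-}{2\sinh\mu}.$$
Since $P^+-P^-=K/\tau+O(K)$, its slope there is $\bar P+O(K)$. By symmetry the same is true of $\Theta^j$ at every time of rows $j$ and $j+1$.

A graze on a flight occurs at such a time, with $|\xi|=1+O(\tau)$. Its height is therefore
$$\bar P+\ell\mu\left(\pm\sqrt{1+4E}+O(\tau)\right)+O(K),\qquad\text{where}\quad\ell\mu=\frac{K}{2\tau}+O(K).$$
Conversely, given a graze at such a height, compare it with the orbit $\Theta^j$ adjacent to the grazed point on the same side. Then $|\xi|=1+O(\tau)$ and $|\dot\xi|=\sqrt{1+4E}+O(\tau)$. Following the orbit in the direction in which $|\xi|$ decreases exhibits a flight of energy $E+O(\tau)$. This proves (ii).

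Finally, let $\omega=(r+\mu)/q$. For $k\ge1/\mu$ with $kr\equiv-1\pmod q$, we have $\lfloor k\omega\rfloor>\lfloor kr/q\rfloor$. Hence
$$P(\omega)-P^+\ge Ke^{-1-\tau}/(1-e^{-\tau})\ge K/(4\tau).$$
Every fraction in $(r/q,\omega]$ has denominator at least $1/\mu$, so its gap is shorter than $K$. Both claims in (iii) follow. ∎

## APPENDIX C: COUNTING FILAMENTS

*Proof of Lemma 5.* Let $\mathcal A$ consist of the crossings of level in $[v_0,4v_0]$ that belong to an excursion and have no earlier high crossing in it. A segment is *full* if it lies in $\mathcal A$ up to finitely many points. Let $N(\beta)$ count the interior points of a segment at which membership in $\mathcal A$ changes.

These points lie on the curves $T^k\Gamma$, $k\ge0$. Here $\Gamma$ consists of the cut, the line $p=p_*$ and the boundary of the set of high crossings. On the torus, $T^k\Gamma$ has total extent at most $C\lambda^{-k}/\mu$ in the coordinate $s$. Since $ds\asymp\ell\,d\beta$, summing over $k$ gives
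$$\int N(\beta)\,d\beta\le C/(\ell\mu^2).\tag{C1}$$

Let class $0$ consist of the levels $v\ge v^*$. For $k\ge1$, let class $k$ consist of the levels
$$v^*-k\tau/10\le v<v^*-(k-1)\tau/10.$$
Let $F_k$ be the measure of the labels $\beta$ of full segments in class $k$. Let $G_k$ be the integral of $N$ over that class. Put $k_*=\lfloor5v_0/\tau\rfloor$.

The map from one crossing to the next is
$$(\alpha,\beta)\mapsto\big(\lambda^j(\alpha-1),\ \lambda^{-j}(\beta-1)\big),$$
where the flight time $j$ is fixed by requiring the image to satisfy (5). This map is injective and preserves area, and $\lambda^{-j}\le Cv_0$ by Lemma 4(i). Within classes $0,\dots,k_*$, the set $\mathcal A$ is the image of $\mathcal A\setminus A$.

Consider a full segment in class $k$, with $1\le k\le k_*$. By (6), its part with $\zeta\ge\tau/5$ maps into lower-numbered classes. Apart from two end pieces, each of length at most $Cv_0\tau$, this part maps onto full segments. The remaining length is at least $\tau/4$, and every segment has length at most $1.1\tau$. Area preservation gives $F_k\le5\sum_{k'<k}F_{k'}$. Hence
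$$F_k\le6^kF_0.$$

Each point counted by $N$ is the image of an endpoint of a component of $\mathcal A$ on a preceding segment. A full segment has two such endpoints, and any other segment has at most $3N$. The map contracts $\beta$ by the factor $Cv_0$ or less, and changes the class by at most $10$. Therefore
$$G_k\le Cv_0\sum_{|k'-k|\le10}(G_{k'}+F_{k'})\qquad(k\le k_*).$$

Multiply by $12^{-k}$ and sum. For $k'>k_*$, use (C1) and $F_{k'}\le1$. Fixing $v_0$ small enough allows the terms $G_{k'}$ with $k'\le k_*$ to be absorbed on the left. We obtain
$$G_0\le F_0+C\,12^{-k_*}/(\ell\mu^2).$$
A segment that meets $A$ in positive length is full or has $N\ge1$. So $|A|\le C\kappa\tau(F_0+G_0)$. Since $\kappa\tau/(\ell\mu^2)\le C$, the lemma follows. ∎

## APPENDIX D: UNCUT STABLE SEGMENTS

We first limit the set of heights that an orbit can reach.

**Lemma 9.** *Fix $R$. For $h\in\mathcal H$ and $t\ge1$ there is a set $\Sigma(h,t)\subset\mathbb R$, of measure at most $Ct^2K$, with the following property. Suppose that an orbit grazes at time $0$, and that all its grazes in $[0,n_0]$ have heights within $RK$ of $h$. Then all its grazes in $[0,n_0+t/\mu]$ have heights in $\Sigma(h,t)$.*

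*Proof.* We may take $R\ge C_1$. Call a graze *near* if its height is within $RK$ of $\mathcal H$. Put $k_0=h$, and let $k_{i+1}$ be the least point of $\mathcal H$ that is at least $k_i+3RK$. Define $k_{-i}$ similarly below $h$.

By Lemma 3, a graze above $k_i$ requires $i$ distinct near grazes after time $n_0$. The same holds below $k_{-i}$. By Lemma 2, all heights therefore lie in $[k_{-i},k_i]$ for some fixed $i\le Ct$.

Next we show that all heights are within $CtK$ of $\mathcal H$. Consider a graze that is not near, lying in the gap $(P^-,P^+)$ of $r/q$. The gap has length at most $K/\tau$, so we may assume that $t\tau$ is smaller than a suitable constant.

The last preceding near graze has height $P^\pm+O(K)$. This is clear if its height is inside the gap. If it is outside, it follows from Lemma 3 applied to the intervening end of the gap. By Lemma 4(ii), that graze lies on a flight of energy $O(\tau)$.

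There are no further grazes up to time $n_0$, and so only boundedly many crossings. After $n_0$ there are at most $Ct$ crossings, because each flight lasts at least $1/\mu$ steps. The energy thus stays $O(t\tau)$, within the range of Lemma 4. The heights stay within $CtK$ of $P^\pm$.

Each interval $[k_j,k_{j+1}]$ consists of an interval of length $3RK$ and part of one gap. Its points within $CtK$ of $\mathcal H$ have measure at most $CtK$. There are at most $Ct$ such intervals. ∎

*Proof of Lemma 6.* For $|\alpha|\le b$, let $\theta(\alpha)$ be the orbit of $(\alpha,0)_h$, and put
$$M_n(\alpha)=\min_{0\le k\le n}\lambda^k\|\theta_k(\alpha)\|.$$
This function vanishes wherever the itinerary up to time $n$ changes. It is therefore continuous, with Lipschitz constant at most $\lambda^{2n}$. If $M_n(\alpha)>3b$, the states $(\alpha,\beta)_h$ with $|\beta|\le3b$ share that itinerary.

Let $\chi$ be $0$ below $3$, be $1$ above $4$, and be linear in between. Put $f^{(n)}=\chi(M_n/b)$ and $f^{(-1)}=1$, and let $f$ be the decreasing limit. Let $D_n$ be the set where $f^{(n)}\ne f^{(n-1)}$. On $D_n$,
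$$M_{n-1}>3b,\qquad\|\theta_n\|<4b\lambda^{-n}.$$

Let $B$ be the box $|\alpha|,|\beta|\le b$, and let $n_0$ be the largest integer with $b\lambda^{n_0}\le g/4$. By Lemma 1(i), all orbits from $B$ follow the itinerary of $X^h$ up to time $n_0$, and $D_n$ is empty for $n\le n_0$. By Lemma 1(iii), these orbits satisfy the hypothesis of Lemma 9 with an absolute constant $R$.

For an integer $t\ge0$, consider the times
$$n_0+t/\mu<n\le n_0+(t+1)/\mu.$$
The map $T^n$ takes $D_n\times[-b,b]$ into the set
$$\{\|\theta\|<5b\lambda^{-n_0}e^{-t},\ \ p\in\Sigma(h,t+1)\}.$$
By Lemma 2, the sets $T^nB$ for these times overlap a bounded number of times. Comparing areas and using $\lambda^{-n_0}\le C\delta$ gives, for the sum over these times,
$$\sum_n|D_n|\le Cb\,(t+1)^2e^{-t},\tag{D1}$$
with $C$ independent of $\delta$. Choose $t_0$ so that the terms with $t\ge t_0$ total at most $b/2$.

Between times $n_0$ and $n_0+t_0/\mu$, repeated use of Lemma 2 keeps every $\theta(\alpha)$ within $C(t_0)g$ of $X^h$. By Lemma 1(ii), at all but $C(t_0)$ of these times the orbits agree with the itinerary of $X^h$ and do not graze. So there are at most $C(t_0)$ itineraries. Each occupies an interval of $\alpha$, on which $d\theta_n/d\alpha=\lambda^n$. These times therefore contribute
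$$\sum_n|D_n|\le C(t_0)\,b\lambda^{-2n_0}\le C(t_0)\,\delta^2b.$$
Fix $\delta$ so that this is at most $b/2$.

Then $\int f\ge b$, and $f_h=f/\int f$ satisfies (i). For (ii), take $n=n_0+\lceil2\mu^{-1}\log(1/\eta)\rceil$. By (D1), $\int|f-f^{(n)}|\le C\eta b$, and $f^{(n)}$ has Lipschitz constant at most $C\eta^{-4}/b$. Taper it linearly to zero within $\eta b$ of the ends of $[-b,b]$, and divide by $\int f$.

The reflection $n\mapsto-n$ takes $X^h$ to $X^{-h}$ and exchanges $\alpha$ and $\beta$. We may thus take $\bar f_h=f_{-h}$. ∎

## APPENDIX E: THE CHAIN AND ITS CORRELATIONS

*Proof of Lemma 7.* Start at $h_0=P(0)$. If $\mathcal H$ meets $(h_i,h_i+2\delta K]$, let $h_{i+1}$ be the largest point of the intersection. Take $N_i=0$ and $\sigma_i=(h_{i+1}-h_i)/(2\sinh\mu)\le2b$. Then (10) follows from (A1).

Otherwise $h_i$ is the lower end of a gap longer than $2\delta K$, and we let $h_{i+1}$ be its upper end. This procedure has the stated spacing and visits both ends of each long gap. In particular it reaches $h_0+1$.

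A long gap belongs to a fraction $r/q$ with $\lambda^q\le1+1/(2\delta)$. Put
$$\sigma=g\lambda^{-N}/(1-\lambda^{-q}),$$
where $N$ is the least positive multiple of $q$ with $\sigma\lambda^q\le b$. Then $\lambda^N\le C/(\mu q)$.

Define $Z$ by (3), with itinerary $m_k^{-1}$ for $0<k<N$ and $m_k^0$ otherwise. Comparing itineraries gives
$$Z_k=X^{h_i}_k+\sigma\lambda^k\quad(k\le N),\qquad Z_{N+k}-Nr/q=X^{h_{i+1}}_k+\sigma\lambda^{-k}\quad(k\ge-N).$$

We check that $Z$ stays clear of the cut on $[0,N]$. It lies between $\Theta^{-1}$ and $\Theta^0$, so by Lemma 1(i) only the points of row $0$ matter. It passes above those at times $0$ and $N$, at distance $g/2+\sigma$. It passes below the intermediate ones at distance
$$\ell\cosh(\tau/2)-g\,\frac{\lambda^{-k}+\lambda^{k-N}}{1-\lambda^{-q}}\ \ge\ \frac g2-\sigma\lambda^q\ \ge\ \frac g2-b.$$
The first inequality holds by concavity in $k$, with equality at $k=q$ and $k=N-q$.

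Hence $Z_k+\alpha\lambda^{k-N}+\beta\lambda^{-k}$ is a true orbit on $[0,N]$ whenever $|\alpha|,|\beta|\le b$. This is (10), with $N_i=N$ and $\sigma_i=\sigma$.

There are at most $q$ fractions modulo $1$ with denominator $q$. Therefore
$$\sum_i\Lambda_i^{3/2}\le\frac CK+C\sum_{q\le C/\mu}q(\mu q)^{-3/2}\le\frac CK.\qquad∎$$

*Proof of Lemma 8.* Put $\Psi=\sum_i|\psi_i|$. Bounded overlap gives
$$\|\Psi\|_2^2\le CK^{-3/2}\sum_i\Lambda_i\le CK^{-5/2}.$$
Each $\psi_j$ has zero mean on the unstable segments $|\alpha|\le3b$ that meet its support. By Lemma 6(i), $T^{-k}$ maps each such segment to a single segment of length $6b\lambda^{-k}$.

Fix an integer $t\ge0$ and consider the times $t\le\mu k<t+1$. For a function $\tilde\psi$, let $\operatorname{osc}\tilde\psi$ be its oscillation over the unstable segment of half-length $6be^{-t}$ centred at each point. For any approximations $\tilde\psi_i$, the zero-mean property gives
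$$|\langle\psi,\psi\circ T^k\rangle|\le\langle W_t,\Psi\circ T^k\rangle,\qquad W_t=\sum_i\big(|\psi_i-\tilde\psi_i|+\operatorname{osc}\tilde\psi_i\big).$$

If $\Lambda_i^3\le e^t$, define $\tilde\psi_i$ by replacing $f_{h_i}$ and $f_{h_{i+1}}$ with the approximations of Lemma 6(ii), using $\eta=e^{-t/9}$. Then
$$\|\psi_i-\tilde\psi_i\|_2^2\le CK^{-3/2}\Lambda_i\eta,$$
$$\|\operatorname{osc}\tilde\psi_i\|_2^2\le CK^{-3/2}\Lambda_i^4\eta^{-8}e^{-2t}\le CK^{-3/2}\Lambda_ie^{-t/9}.$$
If $\Lambda_i^3>e^t$, take $\tilde\psi_i=0$. In this case
$$\|\psi_i\|_2^2\le CK^{-3/2}\Lambda_i\le CK^{-3/2}\Lambda_i^{3/2}e^{-t/6}.$$

The terms of $W_t$ are supported in the boxes $|\alpha|\le9b$, $|\beta|\le b$, which have bounded overlap. Lemma 7 therefore gives
$$\|W_t\|_2^2\le CK^{-5/2}e^{-t/9}.$$

Let $Y$ be the union of these boxes. It consists of grazes with heights within $K$ of $\mathcal H$, so by Lemma 2 each orbit visits it at most $C$ times per window. The Cauchy–Schwarz inequality, with sums over the chosen times, gives
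$$\sum_k\langle W_t,\Psi\circ T^k\rangle\le\Big(\sum_k\langle W_t^2,1_Y\circ T^k\rangle\Big)^{1/2}\Big(\sum_k\langle1_Y,\Psi^2\circ T^k\rangle\Big)^{1/2}\le C\|W_t\|_2\|\Psi\|_2.$$
This is at most $CK^{-5/2}e^{-t/18}$. Summing over $t$ completes the proof. ∎
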